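# Bose glass due to cavity backaction in an incommensurate optical lattice: a proof at finite tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons in a one-dimensional optical lattice scatter pump light into a cavity mode whose wavelength is incommensurate with the lattice. Simulations of about a hundred sites suggest that they self-organize into a Bose glass. We prove this in the thermodynamic limit, at finite onsite repulsion and small nonzero tunneling, for every Diophantine wavelength ratio. The superfluid stiffness vanishes at every chemical potential in a prescribed bounded interval, with no arithmetic condition on the filling. In explicit windows of chemical potential the photon number is extensive. There the compressibility is bounded below, outside a set whose measure vanishes with the tunneling. The proof combines a resolvent inequality for interacting bosons, two inequalities between energy levels, and a multiscale analysis that includes resonances between distant sites.

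## I. Introduction

Atoms in a driven resonator create the potential in which they move [1]. Habibian, Winter, Paganelli, Rieger and Morigi [2] studied lattice bosons coupled to a mode incommensurate with the lattice. Their Monte Carlo simulations show a region with many photons, finite compressibility and no superfluid density. The last two properties define a Bose glass [3]. Related phase diagrams have been computed for other cavity geometries [4] and for fixed bichromatic lattices [5].

A finite simulation cannot decide whether this phase survives the thermodynamic limit. A quasiperiodic chain contains pairs of sites that are resonant to arbitrary precision, and such pairs could support a small superflow. For free particles, and hence for hard-core bosons in a fixed potential, localization is known [6]. Recent work on many-body localization treats random spin chains [7].

The closest interacting results are due to Mastropietro [8]. He proves ground-state localization and zero Drude weight for weakly interacting fermions in a strong, fixed quasiperiodic potential. His chemical potential must satisfy a Diophantine condition or lie at special values in gaps, and he notes that the method does not give an interval of densities. His expansion also relies on fermionic cancellations. We know of no proof of a Bose glass in a soft-core Bose-Hubbard chain, with or without a cavity.

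The purpose of this paper is to give such a proof for the cavity model. The interaction is treated nonperturbatively, the potential is self-consistent, and the insulating property holds on whole intervals of chemical potential.

Several ideas are borrowed. Lemma 1 is of Simon-Lieb type [9]. Such an inequality was recently proved for the spin-1/2 XY model [10], and our proof uses loop switching in the spirit of [11]. Lemma 2 uses Ginibre's duplication trick [12] and stable polynomials [13]. The distinction between single and double resonances comes from [6]. The stiffness bound builds on the polarization criterion for insulators [14].

Section II defines the model and Sec. III gives the results. Section IV discusses the parameter range and Sec. V concludes. The proofs are in the appendices.

## II. Theoretical model

### A. Bose-Hubbard model

On a ring of $K$ sites, let

$$H=-t\sum_x(b^\dagger_{x+1}b_x+{\rm H.c.})+\frac U2\sum_xn_x(n_x-1)-\mu N-\frac{gK\Phi^2}{1+u\Psi},\tag{1}$$

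$$\Phi=\frac1K\sum_x\cos2\pi(\theta+x\alpha)\,n_x,\qquad \Psi=\frac1K\sum_xY(\theta+x\alpha)\,n_x .$$

Here $Y(\theta)=\frac12(1+y_0\cos4\pi\theta)$ with $|y_0|\le1$, and $u\ge0$ measures the dispersive shift of the cavity. The photon number is proportional to $K\Phi^2$.

Equation (1) is the one-dimensional Hamiltonian of [2] at negative detuning. The identification is exact for $u=0$. For $u>0$ it neglects the squared linewidth against the squared detuning, which is the regime assumed there.

The wavelength ratio is Diophantine: $\|q\alpha\|\ge c|q|^{-\tau_0}$ for all integers $q\neq0$ and some $c,\tau_0>0$, where $\|\cdot\|$ is the distance to $\mathbb Z$. Almost every $\alpha$ qualifies. We set $U=1$.

### B. Effective potential and observables

Let $H(v)$ consist of the first two terms of (1) and $\sum_xv(\theta+x\alpha)n_x$. Let $e(v)$ be its limiting ground-state energy per site. Cutting a bond costs $O(t)$ and the phases equidistribute, so this limit exists and is independent of $\theta$. It is continuous in $t$ and $v$.

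Define $v_\lambda=-\mu-\lambda\cos2\pi\theta+u\lambda^2Y/4g$ and the operator $\hat\lambda=2g\Phi/(1+u\Psi)$. For every real $\lambda$,

$$H(v_\lambda)+\frac{K\lambda^2}{4g}=H+\frac{K(1+u\Psi)}{4g}(\lambda-\hat\lambda)^2 .\tag{2}$$

As usual for a single mode [15], this leads for $g<1$ to the energy per site

$$\mathcal E(\mu)=\min_\lambda\left[\lambda^2/4g+e(v_\lambda)\right]\tag{3}$$

(see Appendix C). The density is $\bar n=-\mathcal E'(\mu)$.

Let $E_K(\varphi)$ be the lowest energy, at the particle number of a ground state, when each bond carries a phase $\varphi/K$. The superfluid stiffness is

$$\rho_s=\limsup_{K\to\infty}\ \sup_{\varphi\ne0}\ \frac{K\,[E_K(\varphi)-E_K(0)]}{t\varphi^2}.$$

It bounds the zero-temperature limit of the winding-number estimator used in [2].

A *Fermi point* of $v$ is a phase at which $-v\in\{0,1,2,\dots\}$. Call $v=a_0+a_1\cos2\pi\theta+a_2\cos4\pi\theta$ *admissible* if it has no Fermi point, or exactly two, $\pm\theta_0$, with $v'(\theta_0)\ne0$. This is an open condition.

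## III. Results

### A. Tunneling coefficient $t\to0$

Take $t=u=0$ and $g\le0.6$. Then $e(v_\lambda)=-\sum_{m\ge0}\int(\mu-m+\lambda\cos2\pi\theta)_+\,d\theta$. For $\lambda>0$ the derivative of the bracket in (3) is $\lambda/2g-\Sigma/\pi$, where

$$\Sigma=\sum_{m\ge0}\left[1-(\mu-m)^2/\lambda^2\right]_+^{1/2}.$$

For $\frac12\le\lambda\le1$ at most two terms contribute, and concavity gives $\Sigma\le2\lambda$. For $\lambda\ge1$, comparison with an integral gives $\Sigma\le1+\pi\lambda/2<2.6\lambda$. The derivative is positive in both ranges, so all minimizers have $|\lambda|<\frac12$.

Only the occupations $m$ and $m+1$ then occur, where $m\ge0$ is the integer nearest to $\mu$. At density $m+\nu$ the optimal amplitude is $|\lambda|=(2g/\pi)\sin\pi\nu$. Up to a constant the energy is

$$-(\mu-m)\nu-(g/\pi^2)\sin^2\pi\nu .$$

Let $\nu_*\approx0.371$ solve $\tan\pi\nu_*=2\pi\nu_*$, and put $\mu_c=(g/\pi)\sin2\pi\nu_*\approx0.2307g$. For $|\mu-m|>\mu_c$ the minimum has $\lambda=0$. For $|\mu-m|<\mu_c$ it has

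$$\nu=\frac12+\frac1{2\pi}\arcsin\frac{\pi(\mu-m)}g,\qquad|\Phi|=\frac{\sin\pi\nu}{\pi}>0.29 .\tag{4}$$

The two solutions coexist at $|\mu-m|=\mu_c$. Every minimizer therefore gives an admissible potential.

### B. Phase diagram for $t>0$

Let $\mathcal W$ be the union of the windows $|\mu-m|\le0.23g$, $m=0,1,2,\dots$

**Theorem.** *Let $\alpha$ be Diophantine, $0<g\le0.6$, and $J$ a compact interval. There are $t_*,u_*>0$ such that the following holds for $0<t\le t_*$, $0\le u\le u_*$ and every $\theta$.*

*(a) $\rho_s=0$ for every $\mu\in J$.*

*(b) For every $\mu\in J\cap\mathcal W$, the ground-state probability that $|\Phi|\ge\frac14$ tends to one as $K\to\infty$. The photon number is thus of order $K$.*

*(c) $d\bar n/d\mu\ge1/(15g)$ for all $\mu\in J\cap\mathcal W$ outside a set of measure at most $1/\ln(1/t)$.*

*Statement (a) also holds for the bichromatic chain $H(v)$, for all $v$ in any compact set of admissible potentials, once $t$ is small enough.*

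By (a) and (b), the self-organized windows are insulating throughout. By (c), they are not merely a staircase of Mott plateaus joined by first-order jumps. Exceptions in (c) are to be expected, because plateaus can open at densities in $\mathbb Z+\alpha\mathbb Z$.

The proof follows the sites whose phase is near a Fermi point. Each is enclosed in a block, which is enlarged repeatedly. When two blocks with opposite slopes resonate, they are merged. Convexity of the energy in $N$ ensures that the merged block still has at most two resonant phases, so resonances never proliferate. Between resonances lie ever longer gapped regions, in which the polarization is locked and a phase twist costs no energy.

## IV. Experimental parameters

*Pump strength.* In the notation of [2], $g\le\hbar s_0^2|\delta_c|/(\delta_c^2+\kappa^2)$ at $u=0$, the difference being a Wannier form factor. The values used for their one-dimensional phase diagram give $g\lesssim0.5U$, which the theorem covers. Much stronger pumping produces more Fermi points and is not covered.

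*Tunneling and cavity shift.* The constants $t_*$ and $u_*$ are independent of $K$ but not optimized, and $t_*$ is extremely small. The theorem establishes that the phase exists. It does not locate its boundary or reach the simulated values $t/U\approx0.05$ and $u=0.16$.

## V. Conclusion and outlook

Cavity backaction produces a Bose glass in the infinite chain at finite interaction and nonzero tunneling. The stiffness vanishes even at chemical potentials with infinitely many double resonances.

Lemmas 1 and 2 hold on any graph and for any potential, so they may also be useful for random lattices. The two-dimensional geometry of [2] remains open, because its Fermi points form curves.

## Appendix A: Correlation inequalities

On a finite graph, consider

$$H=\sum_{x,y} h_{xy}b_x^\dagger b_y+\tfrac12\sum_x n_x(n_x-1),$$

with $h$ real and symmetric, $h_{xy}\le0$ for $x\neq y$, and bounded row sums of $|h|$. The chemical potential is included in $h$. Throughout, $C$ denotes constants independent of the volume, $\beta$, $t$ and the scales introduced below.

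For space-time points $\mathbf x=(x,s)$ and $\beta\ge1$, put

$$G(\mathbf x,\mathbf y)=\langle{\rm T}\,b(\mathbf y)b^\dagger(\mathbf x)\rangle\ge0,\qquad\mathcal G(x,y)=\int_0^\beta G((x,0),(y,s))\,ds .$$

The kernel $\mathcal G$ is symmetric.

### 1. A priori bounds

The function $s\mapsto G((x,0),(x,s))$ is convex and decreases by one between $0$ and $\beta$. Hence $\langle b_x^\dagger[H,b_x]\rangle\ge-1/\beta$. At the site with the largest mean occupation $n_*$, this gives $n_*^2\le Cn_*+1$. By Cauchy-Schwarz,

$$G\le C.\tag{A1}$$

This argument tolerates an additional diagonal term whose change on adding one particle is bounded.

On $|\Lambda|$ sites, ${\rm Tr}\,e^{-(H-E_{\min})}(n_x+1)\le e^{C|\Lambda|}$. So the free energy $\mathcal F$ is within $C|\Lambda|/\beta$ of $E_{\min}$. If $H$ has gap at least $\Delta$, with $\Delta\le1$, the spectral representation gives $G\le Ce^{-\Delta s}+e^{C|\Lambda|-\beta\Delta/2}$ at time separation $s\le\beta/2$. Thus

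$$\mathcal G\le C/\Delta\quad\text{for }\beta\ge C|\Lambda|/\Delta .\tag{A2}$$

### 2. Resolvent inequality

**Lemma 1.** *For two such matrices $h^1,h^2$,*

$$G^1(\mathbf x,\mathbf y)\le G^2(\mathbf x,\mathbf y)+\sum_{z,z'}|h^1_{zz'}-h^2_{zz'}|\int_0^\beta G^2(\mathbf x,(z,s))\,G^1((z',s),\mathbf y)\,ds .$$

*Proof.* Treat the two systems as two colours of bosons, and let $h^0$ be the entrywise maximum of $h^1$ and $h^2$. Then $H^1+H^2$ is a colour-blind Hamiltonian, with matrix $h^0$ and interaction $\frac12n(n-1)$ in the total occupation, minus

$$\sum_xn_{1x}n_{2x}+\sum_{i=1,2}\sum_{z,z'}(h^0-h^i)_{z'z}\,b^\dagger_{iz'}b_{iz}.$$

Expand in these terms, and use the Feynman-Kac formula with labelled particles for the colour-blind part. All weights are nonnegative.

The first term places *marks* on pairs of world lines of different colours at one site. Exchanging the colours of two bosons on one site does not change the state. We may therefore give each mark weight $\frac12$ and allow it either to keep or to exchange the colours. The constraint at a mark is then that the two incoming lines differ in colour, and so do the two outgoing lines. The second term places *defects*, at which a line of a prescribed colour ends and restarts. Apart from these constraints, weights do not depend on colours.

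At each mark, join the incoming lines to each other and the outgoing lines to each other. The resulting *strands* are closed, or end at defects or inserted operators. Along a strand the colour changes exactly when the time direction does. Reversing all colours on a strand respects the constraints at marks.

Now insert $b_1^\dagger(\mathbf x)$ and $b_1(\mathbf y)$, and reverse the strand that starts at $\mathbf x$. If it ends at $\mathbf y$, we obtain a configuration contributing to $G^2(\mathbf x,\mathbf y)$.

Otherwise it reaches a defect of colour 1 forward in time, or one of colour 2 backward in time. In both cases the reversal turns that defect into $b^\dagger_{1z'}b_{2z}$ and the source into $b_2^\dagger(\mathbf x)$. The two defect coefficients add up to $|h^1-h^2|_{zz'}$.

The map is injective and preserves weights. Summing over all configurations with the new insertions, and dividing by the two partition functions, gives the claim. ∎

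### 3. Energy levels

Let the graph be connected by nonzero hopping. Write $E_N<E_N^{(1)}$ for the two lowest $N$-particle levels. The lowest state is positive by the Perron-Frobenius theorem.

**Lemma 2.** *One has*

$$0\le E_{N+1}+E_{N-1}-2E_N\le E_N^{(1)}-E_N .\tag{A3}$$

*If $H$ has a unique ground state, then in this state, for $x\ne y$,*

$$|\langle n_xn_y\rangle-\langle n_x\rangle\langle n_y\rangle|\le\langle b_x^\dagger b_y\rangle^2 .\tag{A4}$$

*Proof.* Represent states as polynomials in $z_x=b_x^\dagger$. Call a polynomial $p$ stable if it has no zero with all ${\rm Im}\,z_x>0$.

One-body evolution substitutes $z\to e^{-\epsilon h}z$. This preserves stability, since the matrix is nonnegative with positive diagonal. So does $1+c\,n_x=1+cz_x\partial_x$ for $c>0$, because ${\rm Im}(\partial_xp/p)\le0<{\rm Im}(-1/cz_x)$. Moreover $[(1+cn)e^{-cn}]^j\to e^{-\epsilon n^2/2}$ as $c\to0$ with $jc^2=\epsilon$. By the Trotter formula and Hurwitz's theorem, $e^{-\beta H}$ preserves stability.

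Apply it to $(1+\sum_x z_x)^{N+1}$ and set all $z_x=z$. The result has only real roots, so its coefficients satisfy Newton's inequality $c_N^2\ge c_{N-1}c_{N+1}$. Since $-\beta^{-1}\ln c_N\to E_N$, the first inequality of (A3) follows.

Next take two identical copies, and put $c=(b_1+b_2)/\sqrt2$ and $d=i(b_1-b_2)/\sqrt2$. The onsite interaction becomes

$$\tfrac14\left(c^{\dagger2}c^2+d^{\dagger2}d^2+4c^\dagger c\,d^\dagger d-c^{\dagger2}d^2-d^{\dagger2}c^2\right).$$

All off-diagonal matrix elements in the $c,d$ occupation basis are therefore nonpositive.

The swap of the copies is $(-1)^{N_d}$. The swap-odd sector with $2N$ particles contains a state of energy $E_N+E_N^{(1)}$. It also has a nonnegative ground state, which can be symmetrized under $c\leftrightarrow d$. This last map equals the swap times $(-1)^j$ on states with $N+j$ and $N-j$ particles in the two copies. That ground state thus has only odd $j$. By convexity its energy is at least $E_{N+1}+E_{N-1}$, which proves (A3).

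Finally, the doubled ground state is nonnegative in this basis, up to a phase. So the two-point function of $n_1-n_2=i(d^\dagger c-c^\dagger d)$ is bounded in modulus by that of $c^\dagger d+d^\dagger c=i(b_2^\dagger b_1-b_1^\dagger b_2)$. This is (A4). ∎

By (A3), the full gap of $H$ equals the distance from its ground energy to the nearer of the adjacent particle-number sectors. Shifting $\mu$ by $\zeta$ changes this gap by at most $|\zeta|$.

## Appendix B: Multiscale analysis

Let $v$ range over a compact set of admissible potentials. Choose $\tau\ge2$ such that, for all large $L$:

- $\|q\alpha\|\ge100L^{-\tau}$ for $0<|q|\le100L$;
- the points $q\alpha$, $0\le q<L^\tau$, leave no gap longer than $1/L$ on the circle.

Put

$$P=32\tau\cdot41^5,\quad\ell_0=\lfloor\ln(1/t)\rfloor,\quad\ell_{k+1}=\ell_k^{60P},\quad\eta_k=e^{-\ell_k^{1/4}},$$

with $t$ small. At stage $k$, *negligible* means $O(\eta_k^c)$ for a fixed $c>0$. This is smaller than every power of $1/\ell_{k+1}$.

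Write $H_B(\theta)$ for the chain on an interval $B$ with free ends. Since $v$ is even, $H_{x\pm B}(\theta)$ is unitarily equivalent to $H_B(\pm(\theta+x\alpha))$.

### 1. Inductive hypotheses

We drop the index $k$ where possible. Stage $k$ consists of:

- a number $\sigma\in[\ell^{-P},\ell^{-8\tau}]$;
- an arc $I$ with centre $\bar\theta$ and radius $\rho=\sigma^{20}$;
- an interval $B\ni0$ with $|B|\le\ell$, made of a *core* between two *collars*, which are empty for $k=0$.

A *$k$-block* is an interval $x\pm B$ whose phase $\pm(\theta+x\alpha)$ lies in $I$. At stage $k$, the *box* of a site is the block of highest stage $\le k$ whose core contains it. If there is none, the box is the site itself. A bond is *safe* if it is interior to no block of stage $\le k$.

**(H1)** At $\bar\theta$, some *low* levels of $H_B$ lie within $\sigma^{20}$ of the ground energy, and all others lie at least $\sigma$ above it. One of three types holds.

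- **S.** There are two low levels, in adjacent sectors. Their difference $f$ obeys $\sigma\le|f'(\bar\theta)|\le M_k$.
- **M1.** For some integer $r$, $B=r-B$ and $2\bar\theta+r\alpha\in\mathbb Z$. The low levels are $E_N$ and one or both of $E_{N\pm1}$. For those that are low, $f_\pm=E_N-E_{N\pm1}$ obeys $f_\pm''(\bar\theta)\le-\sigma$.
- **M2.** The same symmetry holds. The low levels are $E_N$, $E_N^{(1)}$ and $E_{N\pm1}$. The function $D=(E_N^{(1)}-E_N)^2$ obeys $\sigma\le D''(\bar\theta)\le8M_k^2$.

Here $M_0=\max|v'|$ and $M_{k+1}=M_k+2\sigma_k$. We write $M=\sup_kM_k$, and "type M" for M1 or M2.

**(H2)** If the gap of $H_B$ exceeds $\eta_k$ throughout $I$, the construction *stops*. Otherwise the gap is minimal at a phase $\theta_k^*$ in the middle half of $I$.

**(H3)** Any two $k$-blocks are disjoint, except that $x+B$ and $x+r-B$ coincide in type M. For $k\ge1$, we have $I_k\subset I_{k-1}$ and $|\bar\theta_k-\theta^*_{k-1}|\le\rho_k/2$, and the core contains $B_{k-1}$. For all $\theta\in I$, each collar has length at least $\ell/200$ and lies between bonds that are safe at stage $k-1$. The boxes of its sites have gaps at least $\sigma$.

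At stage 0 take $B=\{0\}$, $\bar\theta=\theta^*_0=\theta_0$ and $\sigma=\ell_0^{-8\tau}$. This is of type S. If there are no Fermi points, there are no blocks and we stop at once.

### 2. Consequences

Low levels have $N\le C\ell$, so the perturbation from changing $\theta$ has norm at most $C\ell|\theta-\bar\theta|$. The low levels of each sector therefore stay isolated on the complex disc of radius $\sigma^2$. Their sum is analytic there, and so is $D$. By Cauchy's estimate, $D$ and the differences of the sector averages of low levels have derivatives up to third order bounded by $\sigma^{-6}$ on $I$. On $I$ the low levels lie within $\sigma^{19}$ of each other.

In type S this gives $\sigma/2\le|f'|\le M_k+\sigma$ on $I$. In type M all levels are even in $y=\theta-\bar\theta$, and for $y\ge0$,

$$-(M_k+\sigma)\le f_\pm'\le-\sigma y/2 .\tag{B1}$$

For M1 this is immediate. For M2 write $f_\pm=m_\pm-\frac12\sqrt D$, where $m_\pm$ is analytic and even, so $|m_\pm'|\le\sigma^{-6}y$. On $I$, $D''=D''(\bar\theta)(1+O(\sigma^{13}))$ and $\sqrt D\le\sigma^{19}$. The upper bound follows from $D'\ge\sigma y/2$. The lower bound follows from $D\ge\frac12y^2\min D''$.

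In type M put $f=\max f_\pm$, taken over the low levels. By Lemma 2 the gap is $|f|$ in every type. Monotonicity then gives

$$\text{gap}\ge\tfrac14\sigma\,{\rm dist}(\theta,S)^2\quad\text{on }I,\tag{B2}$$

where $S=\{\theta^*\}$ in type S, and $S=\{\theta^*,2\bar\theta-\theta^*\}$ in type M.

A $j$-block that serves as a box at stage $k>j$ lies in no $(j+1)$-core. By (H3) and (B2), its gap is at least $\sigma_j\rho_{j+1}^2/16\ge\rho_{j+1}^3$. A site outside all cores has gap at least $\rho_0^3$.

*Safe bonds exist.* Fix an arc of phases of radius $\rho_k$, and consider all $j$-blocks, $j\le k$, that occur for some phase in it. Those with the same orientation are more than $90\ell_j$ apart. An interval of length $10\ell_j$ therefore meets at most two $j$-blocks, and it contains a subinterval of length $10\ell_{j-1}$ meeting none. Descending in $j$, we find that every interval of length $10\ell_k$ contains a bond that is safe for the whole arc.

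### 3. Barriers

A *barrier* of stage $k$ and strength $\Delta\in[\eta_k,\rho_k^3]$ is an interval that contains the boxes of all its sites, each with gap at least $\Delta$. Collars of $k$-blocks are barriers of stage $k-1$ and strength $\sigma_k$.

**Lemma 3.** *(i) On a barrier, for $\beta\ge C\ell_k/\Delta$ and $\mu$ shifted by at most $\Delta/2$,*

$$G(\mathbf x,\mathbf y)\le C2^{-|x-y|/\ell_k},\qquad\mathcal G(x,y)\le C\Delta^{-1}2^{-|x-y|/\ell_k}.$$

*(ii) A barrier has gap at least $\Delta/2$, also when safe bonds are weakened.*

*(iii) Select $n$ of the $k$-blocks contained in an interval $\Lambda$. Removing their cores leaves intervals called stretches. For $C\ell_k/\sigma_k\le\beta\le8/\eta_k$ and $\mu$ shifted by at most $\sigma_k/2$,*

$$\mathcal F(\Lambda)=\sum_{\rm blocks}\mathcal F+\sum_{\rm stretches}\mathcal F-\sum_{\rm collars}\mathcal F+O(n\eta_k).$$

*Proof.* (i) We claim that the box $W$ of each site $x$ satisfies

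$$t\sum_{z\text{ an end of }W}\mathcal G_W(x,z)\le\tfrac12 .\tag{B3}$$

Suppose this holds. Apply Lemma 1 to any chain containing $W$, taking as second system the chain with $W$ cut out. For a target outside $W$, the Green function from $x$ is then at most half its largest value from the two outer neighbours of $W$. This holds for $\mathcal G$, and for $G$ maximized over times. For a target inside $W$ there is the extra term $\mathcal G_W\le C/\Delta$. Iteration and (A1) give (i).

We prove (B3) by induction on the stage $j$ of $W$. Its gap, after the shift, is at least $\eta_j/2$. For a single site, (B3) follows from (A2) and $t\le e^{-\ell_0}$. For $j\ge1$, iterate from the end $z$ through the collar, whose boxes obey (B3). This gains a factor $e^{-\sqrt{\ell_j}}$ over the bound $C/\eta_j$ from (A2), which suffices.

(ii) The bound on $\mathcal G$ is unaffected by weakening safe bonds. A ground-state crossing between adjacent sectors would make $\mathcal G(x,x)$ grow linearly in $\beta$, since both ground states are positive. So no crossing occurs for shifts up to $\Delta/2$, and Lemma 2 gives the gap. Fully cut bonds follow by continuity.

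(iii) For $k=0$, cutting a bond changes $\mathcal F$ by $O(t)$. For $k\ge1$ write $\Lambda=\Lambda_-\cup A\cup\Lambda_+$, with $A$ a collar.

The derivative of $\mathcal F$ in the strength of the left bond of $A$ is given by $G$ across that bond. By Lemma 1, cutting the right bond changes it by at most $C\beta$ times the largest $G$ between the two bonds. Apply Lemma 1 again at the middle bond of $A$, and iterate (B3) from there. This bounds the latter $G$ by $C\beta e^{-\sqrt{\ell_k}}$. Hence

$$|\mathcal F(\Lambda)-\mathcal F(\Lambda_-\cup A)-\mathcal F(A\cup\Lambda_+)+\mathcal F(A)|\le C\beta^2e^{-\sqrt{\ell_k}}\le\eta_k .$$

Repeat this for each collar. ∎

### 4. Induction step

Assume that the construction does not stop at stage $k$. Put $L=\ell_{k+1}$ and $d=L^{-4\tau\cdot41^5}$, and note that $\rho^3\ge1/L$. A tilde marks the new data. We ask whether $\|2\theta^*+r\alpha\|\le d$ for some $|r|\le L/4$.

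1. *There is no such $r$.* Set $d_*=d$ and centre $\tilde I$ at $\theta^*$. Let $\tilde B$ end near $\pm L/20$. Its *central* block is $B$.
2. *There is such an $r$, and $B$ is not of type M with this $r$.* Set $d_*=L^{-\tau}$ and centre $\tilde I$ at the nearest solution of $2\theta+r\alpha\in\mathbb Z$. Let $\tilde B=r-\tilde B$ end near $r/2\pm L/4$. The central blocks are $B$ and $r-B$, which are disjoint.
3. *$B$ is of type M with this $r$.* Make the choices of case 2. The only central block is $B$.

Choose the ends of $\tilde B$, and of collars of length about $L/100$, at safe bonds within $10\ell$ of the nominal positions. In cases 2 and 3, choose them symmetrically.

*Low levels of the central blocks.* In cases 1 and 2, we claim that near $\theta^*$ the block $B$ has two low levels. Their splitting has slope between $d_*^2$ and $M_k+\sigma$ in modulus, and all other levels lie at least $d_*^3$ higher.

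This is clear in type S. In type M, $y_*=|\theta^*-\bar\theta|\ge d_*/2$, by the choice of case or by the Diophantine condition. Suppose $f=f_-$ at $y_*$; the other possibility is symmetric. Since $f_-(y_*)$ is negligible, (B1) gives $f_-(0)\ge\sigma y_*^2/5$. Convexity gives $f_+(0)\le-f_-(0)$, so $f_+(y_*)\le-\sigma y_*^2/5$ if $E_{N+1}$ is low. By (A3), $E_N^{(1)}$ also lies at least $\sigma y_*^2/6$ above the ground energy. The slope bound is (B1). This proves the claim.

In cases 1 and 2 set $\gamma=d_*^4$. In case 3 choose $\gamma$ among the four numbers $d_*^{4\cdot41^i}$, $i=0,\dots,3$, so that no excitation energy at $\bar\theta$ lies in $(\gamma^{41},\gamma)$. This is possible because there are at most three low excitations. Set $\tilde\sigma=\gamma^2$, which lies in the allowed range.

At the new centre, the decoupled central blocks now have at most four levels within $\gamma^{41}$ of their ground energy. All other levels are at least $\gamma$ above it. These data satisfy the spectral and derivative conditions of (H1), with room to spare:

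- Case 1 gives type S.
- Case 2 gives type M2, with $D(y)=[f(\theta_c+y)-f(\theta_c-y)]^2$, where $\theta_c$ is the new centre. Thus $D''(0)=8f'(\theta_c)^2$.
- Case 3 gives type M2 if $E_N^{(1)}$ is retained, since (A3) then forces both $E_{N\pm1}$ to be retained. Otherwise it gives type M1, with $f_\pm''\le-\sigma/2$ by (B1). In either event $E_N$ and at least one neighbour are retained, because $y_*\le d/2$.

*Geometry.* For $\theta\in\tilde I$, every noncentral $k$-block in $\tilde B$ has its phase at distance at least $d_*/2$ from $S$. This follows from the Diophantine condition and, in case 1, from the absence of $r$. By (B2), the new collars and the stretches around the central cores are barriers of strength $d_*^3$.

New blocks with equal orientation are far apart. Blocks $x+\tilde B$ and $x'-\tilde B$ require $\|2\theta_c+(x'-x)\alpha\|\le2\tilde\rho$. In case 1 this forces $|x'-x|>L/4$. In the other cases it forces $x'-x=r$ or $|x'-x-r|>100L$. So (H3) holds.

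*Transfer of the spectrum to $\tilde B$.* Fix $\theta\in\tilde I$ and apply Lemma 3(iii) to the central blocks, at $\beta=j/\tilde\sigma$ for $j=1,\dots,8$. By Lemma 3(ii), stretches and collars contribute only their ground energies, up to negligible errors. The high levels of the central blocks are also negligible, because $\gamma/\tilde\sigma\ge L^{8}$.

Subtract the common energy offset, and order the numbers $w_i=e^{-E_i/\tilde\sigma}$ for $\tilde B$ decreasingly. Their first eight power sums agree, up to a negligible $\epsilon$, with those of at most four numbers close to one. By Newton's identities the fifth elementary symmetric function of the $w_i$ is $O(\epsilon)$. Therefore $w_5=O(\epsilon^{1/5})$ and $\sum_{i\ge5}w_i^2=O(\epsilon^{1/5})$. The four even power sums then determine $w_1,\dots,w_4$ up to negligible errors.

So $\tilde B$ has the same low levels as the central blocks, up to a common shift and negligible errors. All its other levels are at least $\tilde\sigma$ higher.

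Repeat the argument with $\mu$ shifted by $\tilde\sigma/L^2$. The same levels remain low, because $N\le CL$ in all relevant sectors. The shift is much larger than their spread $\tilde\sigma^{19}$. The matching therefore preserves particle numbers, up to a common integer.

The old and new versions of $f$, $f_\pm$ or $D$ thus agree on $\tilde I$ up to negligible errors, and both have third derivatives bounded by $\tilde\sigma^{-6}$. By finite differences, their first two derivatives at the centre also agree up to negligible errors. This proves (H1).

Finally, the new gap is negligible at $\theta^*$. By monotonicity of the new $f$, its minimum lies within $d$ of the new centre in type M, and within a negligible distance in type S. This proves (H2) and completes the induction.

### 5. Density

Put $\zeta_k=\ell_{k+1}^{-50P\tau}$.

**Lemma 4.** *(i) If the construction has not stopped at stage $k$ or before, then*

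$$2e(v)-e(v+\zeta_k)-e(v-\zeta_k)\ge\zeta_k^2/3M .$$

*(ii) If it stops at stage $k\ge1$, then $e(v-\zeta)$ is linear near $\zeta=0$. Its slope belongs to a fixed set of at most $\ell_k^{41P\tau}$ numbers.*

Part (ii) is a quantitative form of gap labelling; compare [16].

*Proof.* (i) In a long chain, select the blocks $x+B$ whose phase is within $\zeta_k/2M$ of $\theta^*_k$. They have density $\zeta_k/M$ and gaps at most $\eta_k+\zeta_k/2$. Apply Lemma 3(iii) at $\beta=1/\eta_k$, with shifts $0$ and $\pm\zeta_k$.

Each selected block contributes at least $\zeta_k/2-\eta_k$ to the second difference of the ground energy. Stretches contribute nonnegatively, by concavity. Collars contribute zero, because they are gapped. The errors per site are negligible.

(ii) Every interval between safe bonds is now a barrier. Its particle number is stable under small shifts of $\mu$. It is also additive across safe bonds, since by Lemma 3(ii) these can be switched off without closing the gap.

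Cut the circle at the points $j\alpha$, $0\le j<q=\lceil\rho_k^{-\tau}\rceil$. On each arc choose one safe bond, at a position $x(\theta)\in[0,10\ell_k]$. Let $Q(\theta)$ be the signed particle number between $x(\theta)$ and $1+x(\theta+\alpha)$. It is an integer of size at most $C\ell_k$. It is constant between the points $j\alpha$, $-1\le j<q$.

By additivity the density is $\int Q\,d\theta$. This lies in $\mathbb Z+j\alpha$ for some $|j|\le C\ell_kq^2$. Since the density is bounded, the count follows. ∎

## Appendix C: Proof of the theorem

### 1. Local observables

For every $k$, and for $\theta$ outside finitely many arcs of negligible total length, the interval $[-\ell_k^5,\ell_k^5]$ lies in a barrier $A(\theta)$. Its strength is at least $\eta_k$, its boxes have length at most $\ell_k$, and its ends can be chosen piecewise constant in $\theta$. This follows from (B2) and the existence of safe bonds. If the construction stopped earlier, use its last stage.

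A *local observable* is a bounded function $O(\theta;n)$ of the occupations in $[-R,R]$, continuous in $\theta$ uniformly in $n$. Let $O_x$ be its translate to site $x$, and put $\bar O=K^{-1}\sum_xO_x$.

**Lemma 5.** *There is a number $\langle O\rangle_v$, continuous in $v$, such that $\langle\bar O\rangle\to\langle O\rangle_v$ in every sequence of states with $\langle H(v)\rangle/K\to e(v)$. If $R\le\ell_k^4$, it differs from the phase average $o_k$ of the ground-state expectation of $O$ in $A(\theta)$ by at most $\delta_k\sup|O|$, where $\delta_k\to0$.*

*Proof.* Use the representation of Lemma 1. Colour 1 is the ring with Hamiltonian $H(v)\pm\epsilon K\bar O$. Colour 2 is the unperturbed ring with $A$ cut out. The defects lie on the two boundary bonds of $A$. Reversing colours inside $A\times[-T,T]$ changes the weight by at most a factor $e^{C\epsilon|A|T}$.

Consider the strands through $[-R,R]$ at time zero. If all of them close inside $A\times(-T,T)$, reverse them all. This involution exchanges the occupations of the two colours on $[-R,R]$.

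Otherwise, follow one of them from a point $(x,0)$ until it first reaches a defect or a time $\pm T$, and reverse that piece. This creates a colour-changing insertion at each of its ends. Each resulting configuration arises at most twice. The total weight is bounded by products of a colour-1 Green function, which obeys (A1), and a Green function of $A$.

As $\beta\to\infty$, this second alternative therefore has probability at most

$$Ce^{C\epsilon|A|T}\sum_{|x|\le R}\Big[\sum_{z\text{ an end of }A}\mathcal G_A(x,z)+|A|e^{-\eta_kT/2}\Big].$$

The first term is negligible by Lemma 3(i). Choose $T$ large and then $\epsilon$ small. For large $K$, equidistribution shows that the perturbed ground states have $\langle\bar O\rangle_\pm$ within $\delta_k\sup|O|$ of $o_k$.

For any state whose energy exceeds the ground energy of $H(v)$ by $o(K)$, the variational principle gives

$$\langle\bar O\rangle_+-o(1)\le\langle\bar O\rangle\le\langle\bar O\rangle_-+o(1).$$

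All limit points thus lie within $\delta_k\sup|O|$ of $o_k$ for every large $k$, so they coincide.

For continuity, let $v_j\to v$. Ground states of $H(v_j)$ on sufficiently large rings form a minimizing sequence for $v$. ∎

### 2. The cavity field

We have $K\Phi^2\le(\frac12+o(1))\sum_x n_x^2$ and $g<1$. Hence ground states $\psi$ of (1) satisfy $N\le CK$ and $\sum_x\langle n_x^2\rangle\le CK$. Take $\psi$ positive with definite $N$.

The minimizers in (3) are uniformly bounded, and they approach those of Sec. III A as $t,u\to0$. For small $t$ and $u$, and $\mu\in J$, they therefore lie in the interior of a fixed compact admissible family.

Let $\Delta_x$ denote the change of a function of the occupations when a particle hops from $x$ to $x+1$. For real $\chi(n)$,

$$\langle\chi\psi,(H-E_K)\chi\psi\rangle=t\sum_x\langle b^\dagger_{x+1}b_x(\Delta_x\chi)^2\rangle .$$

A hop changes $\hat\lambda$ and $\bar O$ by $O(1/K)$. Smooth cutoffs in these two variables therefore cost $O(1/K)$.

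Let $(\lambda,o)$ be in the support of a subsequential limit of their joint distribution. Slowly shrinking cutoffs produce states of energy $E_K+o(K)$ in which $\hat\lambda\to\lambda$ and $\bar O\to o$. By (2), these states satisfy

$$\langle H(v_\lambda)\rangle/K+\lambda^2/4g=E_K/K+o(1).$$

Equation (2) also bounds $E_K/K$ above by the minimum in (3), up to $o(1)$. So (3) holds, $\lambda$ is a minimizer, and these states are minimizing for $v_\lambda$. Lemma 5 then gives $o=\langle O\rangle_{v_\lambda}$. In summary,

$$\hat\lambda\text{ concentrates on the minimizers, and }\ \bar O-\langle O\rangle_{v_{\hat\lambda}}\to0\ \text{ in probability.}\tag{C1}$$

Since $|\Phi|\ge|\hat\lambda|/2g$, Eqs. (4) and (C1) prove (b).

### 3. Stiffness

Let $R=\ell_k^4$ and $X=\sum_{x=1}^R(x/R)n_x$. Modulo one, $X$ equals $\sum_x a_xn_x$, where $a_x$ is $x/R$ truncated to $[0,1]$. In the ground state of $A(\theta)$ the particle number is fixed. By (A4) and Lemma 3(i),

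$${\rm Var}\sum_x a_xn_x\le C\sum_{x,y}(a_x-a_y)^2\,4^{-|x-y|/\ell_k}\le C\ell_k^3/R .$$

Thus $|\langle e^{2\pi iX}\rangle|\to1$ as $k\to\infty$. Approximate the conjugate of this expectation, in $L^1(d\theta)$, by a continuous function $z(\theta)$ with $|z|\le1$. By Lemma 5, for each $\delta>0$ we can choose $R>1/\delta$ and $z$ such that

$$\langle1-{\rm Re}\,ze^{2\pi iX}\rangle_v<\delta .\tag{C2}$$

Put $O=-(2\pi)^{-1}{\rm Im}\,ze^{2\pi iX}$. A hop to the right increases exactly $R$ translates of $X$ by $1/R$ modulo one, and leaves the others unchanged modulo one. So $1+\Delta_x(K\bar O)$ is the mean of those $R$ translates of $1-{\rm Re}\,ze^{2\pi iX}$, plus $O(1/R)$. It is bounded, and by (C2) the spatial average of its modulus is $O(\delta)$. The $O(R)$ bonds near the seam of the ring do not affect this average.

By continuity, (C2) persists near $v$. Cover the minimizers of (3) by finitely many such neighbourhoods, with observables $O_i$ and a smooth partition of unity $\chi_i(\lambda)$. Define

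$$\Theta=K\sum_i\chi_i(\hat\lambda)\bar O_i-K\Gamma(\hat\lambda),\qquad\Gamma'(\lambda)=\sum_i\chi_i'(\lambda)\langle O_i\rangle_{v_\lambda}.$$

Then

$$\begin{aligned}1+\Delta_x\Theta={}&\sum_i\chi_i\,[1+\Delta_x(K\bar O_i)]+\Big[1-\sum_i\chi_i\Big]\\&+K\Delta_x\hat\lambda\sum_i\chi_i'\,\big[\bar O_i-\langle O_i\rangle_{v_{\hat\lambda}}\big]+o(1).\end{aligned}$$

The second and third terms are bounded, and they vanish in probability by (C1). Consequently

$$\limsup_KK^{-1}\sum_x\langle(1+\Delta_x\Theta)^4\rangle\le C\delta .$$

Use $e^{-i\varphi\Theta/K}\psi$ as a trial state. The cavity term is diagonal, so it is unchanged, and

$$E_K(\varphi)-E_K(0)\le\frac{t\varphi^2}{K^2}\sum_x\langle b^\dagger_{x+1}b_x(1+\Delta_x\Theta)^2\rangle .$$

Cauchy-Schwarz and $\sum_x\langle n_x^2\rangle\le CK$ give $\rho_s\le C\sqrt\delta$. Since $\delta$ is arbitrary, (a) follows. For the bichromatic chain, take $\Theta=K\bar O$.

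### 4. Compressibility

Let $\mu\in J\cap\mathcal W$ be a point where $\bar n$ is differentiable, which excludes only a null set. Let $\lambda$ be a minimizer. Then $v_\lambda$ has Fermi points, and $M\le5g$ for small $t$ and $u$, since $2\pi|\lambda|\le4g+o(1)$.

Using this $\lambda$ as a trial value at $\mu\pm\zeta$ gives

$$2\mathcal E(\mu)-\mathcal E(\mu+\zeta)-\mathcal E(\mu-\zeta)\ge2e(v_\lambda)-e(v_\lambda+\zeta)-e(v_\lambda-\zeta).\tag{C3}$$

If the construction for $v_\lambda$ never stops, Lemma 4(i) with $k\to\infty$ gives $d\bar n/d\mu\ge1/3M\ge1/(15g)$.

Suppose instead that it stops at stage $k+1$. The function $\lambda^2/4g+e(v_\lambda-\zeta)$ touches $\mathcal E(\mu+\zeta)$ from above at $\zeta=0$. By Lemma 4(ii), $\bar n(\mu)$ is then one of at most $\ell_{k+1}^{41P\tau}$ fixed values.

The set on which the monotone function $\bar n$ takes one such value is an interval, and $\mathcal E$ is linear on it. By (C3) and Lemma 4(i), $\mathcal E$ is not linear on $[\mu-\zeta_k,\mu+\zeta_k]$. So $\mu$ lies within $\zeta_k$ of an end of that interval.

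All such $\mu$ together have measure at most

$$\sum_{k\ge0}2\zeta_k\,\ell_{k+1}^{41P\tau}\le\frac1{\ln(1/t)} .$$

This proves (c). ∎

## References

[1] H. Ritsch, P. Domokos, F. Brennecke and T. Esslinger, Rev. Mod. Phys. **85**, 553 (2013).

[2] H. Habibian, A. Winter, S. Paganelli, H. Rieger and G. Morigi, arXiv:1306.6898; Phys. Rev. Lett. **110**, 075304 (2013).

[3] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[4] A. E. Niederle, G. Morigi and H. Rieger, Phys. Rev. A **94**, 033607 (2016).

[5] G. Roux et al., Phys. Rev. A **78**, 023628 (2008); X. Deng, R. Citro, A. Minguzzi and E. Orignac, Phys. Rev. A **78**, 013625 (2008).

[6] Ya. G. Sinai, J. Stat. Phys. **46**, 861 (1987); J. Fröhlich, T. Spencer and P. Wittwer, Commun. Math. Phys. **132**, 5 (1990).

[7] *Many-body localization in one-dimensional spin chains*, arXiv:2612.43760.

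[8] V. Mastropietro, arXiv:1411.0201, arXiv:1604.08264 and arXiv:2102.07822.

[9] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, ibid. **77**, 127 (1980).

[10] *Geometric correlation inequalities for the quantum XY and dimer models*, arXiv:2612.37706.

[11] D. Ueltschi, J. Math. Phys. **54**, 083301 (2013); D. van Engelenburg and M. Lis, Commun. Math. Phys. **399**, 85 (2023).

[12] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970). For Griffiths inequalities in the Bose-Hubbard model, see T. Miyao, arXiv:1507.05355.

[13] J. Borcea and P. Brändén, Invent. Math. **177**, 541 (2009); J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009).

[14] W. Kohn, Phys. Rev. **133**, A171 (1964); R. Resta and S. Sorella, Phys. Rev. Lett. **82**, 370 (1999).

[15] K. Hepp and E. H. Lieb, Ann. Phys. (N.Y.) **76**, 360 (1973).

[16] *Generalized Lieb-Schultz-Mattis theorem in one-dimensional aperiodic systems*, arXiv:2612.44798.
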